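\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\real}{\operatorname{Re}}

\title[Sharp inradius inequalities for shell interactions]{Sharp inradius inequalities for the ground states of shell interactions in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
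\subjclass[2020]{Primary 81Q10, Secondary 35P15, 35Q40.}
\keywords{Dirac operator, shell interaction, MIT bag model, isoperimetric inequality, inradius.}

\begin{document}

\begin{abstract}
We prove that, among all closed shells in $\R^3$ which enclose a given ball, the boundary of that ball is the only one with the highest ground state energy. We do this for the Dirac operators confined by a shell (the MIT bag model and its generalizations), for every mass and boundary parameter, and for the Schr\"odinger operator with an attractive $\delta$-shell, for every coupling at which the sphere binds. There is no restriction on the shape or the topology of the shell. For electrostatic shell potentials we obtain bounds on the admissible couplings at each nonzero energy of the gap, and a sharp bound on their total range in terms of the inradius, or of the volume and the area. The main ingredients are a zero mode of a twisted Dirac operator and the second variation of length in a metric built from the ground state.
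\end{abstract}

\maketitle

\section{Introduction}

This article is about how the ground state of a shell interaction depends on the shape of the shell. Given $m\geq0$, let $H=-i\alpha\cdot\nabla+m\beta$ be the free Dirac operator in $\R^3$, where
$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},$$
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. We write $\bs(x)=\sum_jx_j\sigma_j$. Let $\Omega\subset\R^3$ be a bounded open set, and let $\sigma$ and $N$ be the surface measure and the outward unit normal of $\partial\Omega$. We denote by $r_\Omega$ the \emph{inradius} of $\Omega$, that is, the radius of a largest ball contained in it.

The electrostatic shell potential is $V_\lambda(\varphi)=\frac\lambda2(\varphi_++\varphi_-)\sigma$, where $\varphi_\pm$ are the traces of $\varphi$ from the two sides of $\partial\Omega$. It was studied by Arrizabalaga, Mas and Vega in \cite{AMV1,AMV2,AMV3}. For $m>0$ and $|a|<m$, set
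$$\mathcal A(a)=\big\{|\lambda|:\ \lambda\in\R\setminus\{0,\pm2\},\ \ker(H+V_\lambda-a)\neq0\big\},$$
and let $\lambda_l(\partial\Omega)$ and $\lambda_u(\partial\Omega)$ be the infimum and the supremum of the union of these sets. In terms of the increasing function
$$\Lambda(t)=4\Big(t+\sqrt{t^2+1/4}\Big),$$
the main theorem of \cite{AMV3} says that $\lambda_u\geq\Lambda(t)$ and $\lambda_l\leq\Lambda(-t)$ for $t=m\Area(\partial\Omega)/\Capa(\Omega)$, provided that $t>1/(4\sqrt2)$, with equality only for balls. Here $\Capa$ is the Newtonian capacity. The authors ask for a related inequality in terms of area and volume, and they give one in which the capacity remains as a factor.

That theorem concerns the edges of the gap, where eigenvalues appear or disappear. It says nothing on their position. The situation is the same for the nonrelativistic shell interaction $-\Delta-\eta\,\delta_{\partial\Omega}$, $\eta>0$, which is the nonrelativistic limit of the electrostatic one \cite{BEHL}. In the plane, Exner, Harrell and Loss \cite{EHL} proved that the circle maximizes the ground state energy among loops of given length, for every $\eta$. In $\R^3$, Exner and Fraas \cite{EF} showed that the analogous statement for surfaces of given area is false, and their positive results concern the critical coupling. One would like to know whether some natural constraint makes the sphere optimal for the ground state energy itself, at every coupling and among all closed surfaces. We show that the inradius does, in two models.

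The first one is relativistic. A shell potential $(\lambda_e+\lambda_s\beta)\delta_{\partial\Omega}$ with $\lambda_e^2-\lambda_s^2=-4$ is impenetrable \cite{AMV2}. Such shells lead to the generalized MIT bag operators of \cite{AMSV}. Given $\tau\in\R$, the operator $\HH_\tau$ acts as $H$ on
$$\big\{(u,v)\in W^{1,2}(\Omega)^2\times W^{1,2}(\Omega)^2:\ v=ie^\tau\bs(N)u\ \text{ on }\partial\Omega\big\},$$
and $\tau=0$ gives the MIT bag model. Let $E_\tau(\Omega)$ be its first positive eigenvalue.

\begin{theorem}\label{t:bag}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary which contains an open ball $B$. Then, for all $m\geq0$ and $\tau\in\R$,
$$E_\tau(\Omega)\leq E_\tau(B),$$
and the equality holds if and only if $\Omega=B$.
\end{theorem}

The second model is penetrable. Its ground state energy is
$$e_\eta(\partial\Omega)=\inf\Big\{\int_{\R^3}|\nabla\varphi|^2\,dx-\eta\int|\varphi|^2\,d\sigma:\ \varphi\in W^{1,2}(\R^3),\ \|\varphi\|_{L^2}=1\Big\}\leq0.$$
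For $r>0$ and $\kappa>0$, set
\begin{equation}\label{e:F}
F_\kappa(r)=\frac{1-e^{-2\kappa r}}{2\kappa}=\frac1{\kappa+\kappa\coth\kappa r},\qquad F_0(r)=r.
\end{equation}
A sphere of radius $R$ has $e_\eta=0$ if $\eta R<1$. Otherwise it has $e_\eta=-\kappa^2$, where $\kappa\geq0$ solves $\eta F_\kappa(R)=1$.

\begin{theorem}\label{t:delta}
Let $\Omega\subset\R^3$ be a bounded open set with Lipschitz boundary which contains an open ball $B$ of radius $R$. Then, for all $\eta>0$,
$$e_\eta(\partial\Omega)\leq e_\eta(\partial B).$$
When $\eta R\geq1$, the equality holds if and only if $\Omega=B$.
\end{theorem}

Both statements resemble the domain monotonicity of the Dirichlet Laplacian, but neither follows from an inclusion of form domains. The ground state of the ball in Theorem \ref{t:bag} solves a Robin problem, and for the Robin Laplacian the inequality is false: rapid oscillations of the boundary just outside $B$ raise the first eigenvalue \cite{DD}. Theorem \ref{t:delta} is false in the plane, even for circles (see Remark \ref{r:2d}).

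For electrostatic shell potentials we obtain the following.

\begin{theorem}\label{t:elec}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and let $m>0$.
\begin{itemize}
\item[$(i)$] If $R=\max\{r_\Omega,\,3\Vol(\Omega)/\Area(\partial\Omega)\}$, then
$$\lambda_u(\partial\Omega)\geq\Lambda(mR)\quad\text{and}\quad\lambda_l(\partial\Omega)\leq\Lambda(-mR).$$
Each of these is an equality exactly when $\Omega$ is a ball.
\item[$(ii)$] If $0<|a|<m$ and $\kappa=\sqrt{m^2-a^2}$, then
$$\max\mathcal A(a)\geq\Lambda\big(|a|F_\kappa(r_\Omega)\big)\quad\text{and}\quad
\min\mathcal A(a)\leq\Lambda\big(-|a|F_\kappa(r_\Omega)\big).$$
\end{itemize}
\end{theorem}

Part $(i)$ answers the question in \cite{AMV3} with no capacity and no restriction on the mass. Its volume--area half is a short consequence of an inequality of Banchoff and Pohl \cite{BP}. Part $(ii)$ is sharp as $|a|\to m$ and as $r_\Omega\to\infty$, and we do not claim more. At a fixed energy inside the gap, the exact analogue of Theorem \ref{t:delta} is false (see Remark \ref{r:fixed}).

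The results closest to Theorem \ref{t:bag} are the upper bounds for planar domains in \cite{LO,ABLO,DMS}, and the bound of B\"ar \cite{Bar} for closed manifolds in terms of the hyperspherical radius. We know of no earlier bound by the inradius alone which is attained by the ball, for either of the two models. The opposite problem, a lower bound at fixed volume, is treated in the plane in \cite{AQ}. Its three-dimensional version, conjectured in \cite{AMSV}, is not addressed here.

To prove Theorem \ref{t:bag} we need a test spinor whose boundary integral does not see the area of $\partial\Omega$. We obtain it as a matrix-valued solution of a Dirac equation, twisted by the logarithmic gradient of the ground state of the ball. It exists because an index is nonzero, and its boundary condition turns the boundary integral into a flux. Twisted zero modes were used to bound eigenvalues by Vafa and Witten \cite{VW}. The index is an instance of the theorem of Callias \cite{Ca}, and the boundary condition is of the type used by Brendle \cite{Br}. We reach it through an infinite mass limit, as in \cite{ALMR}.

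For Theorem \ref{t:delta} we use no test function in $\R^3$. We take the ground state $u$ of the shell and follow a shortest path for the length element $u^2|dx|$, starting at the center of $B$. Its second variation is the quadratic form of a Schr\"odinger operator on an interval, and the path has to cross the shell. Conformal geodesics of this kind are a classical tool for stable minimal surfaces, see \cite{SY,FC,ShY} and also \cite{AX}. The point here is that, in dimension three and with the exponent $2$, the resulting inequality is exact on every sphere.

Section \ref{s:prel} contains the preliminaries. In Section \ref{s:BS} we reduce the two Dirac problems to quadratic forms. The zero mode is constructed in Section \ref{s:zero}, and the geodesic argument is given in Section \ref{s:geo}. The three theorems are proved in Section \ref{s:iso}.

\section{Preliminaries}\label{s:prel}

We write $\langle\cdot,\cdot\rangle_\sigma$ and $\|\cdot\|_\sigma$ for the scalar product and the norm in $L^2(\sigma)$, for scalar or vector functions, and $\|\cdot\|_\sigma$ also for the operator norm. We set $\hat x=x/|x|$ and $\DD=\sum_j\sigma_j\partial_j$, so that $\DD^2=\Delta$.

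\subsection{The single layer operator}
Let $\partial\Omega$ be Lipschitz. For $\kappa\geq0$, set
$$k_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad K_\kappa f(x)=\int k_\kappa(x-y)f(y)\,d\sigma(y)\quad\text{for }x\in\partial\Omega.$$
The operator $K_\kappa$ is compact and nonnegative in $L^2(\sigma)$. It is norm continuous in $\kappa\geq0$, since $|k_\kappa-k_{\kappa'}|\leq|\kappa-\kappa'|/4\pi$. It is the product of the trace operator and its adjoint, so $\|K_\kappa\|_\sigma$ is the best constant in
$\|\varphi\|_\sigma^2\leq C\int_{\R^3}(|\nabla\varphi|^2+\kappa^2|\varphi|^2)\,dx$. This gives the Birman--Schwinger principle (see \cite{BEKS}) in the form
\begin{equation}\label{e:BS}
e_\eta(\partial\Omega)<-\kappa^2\quad\text{if and only if}\quad\eta\|K_\kappa\|_\sigma>1.
\end{equation}

If $p$ is continuous and positive on $\partial\Omega$, then $\sqrt p\,K_\kappa\sqrt p$ has a positive, symmetric and weakly singular kernel. Hence its norm is an eigenvalue, with a continuous and strictly positive eigenfunction. If $g$ is continuous and positive on $\partial\Omega$, then $u=k_\kappa*g\sigma$ is continuous and positive in $\R^3$, belongs to $W^{1,2}_{loc}$, and solves $(-\Delta+\kappa^2)u=g\sigma$.

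On a sphere of radius $R$ one has $\sigma(B(x,r))=\pi r^2$ for $x$ on the sphere and $r\leq2R$. Thus $K_\kappa1=F_\kappa(R)$ and
\begin{equation}\label{e:sphere}
\|K_\kappa\|_\sigma=F_\kappa(R)\quad\text{if $\Omega$ is a ball of radius $R$.}
\end{equation}

\subsection{Electrostatic shell potentials}
Let $\partial\Omega$ be smooth, $|a|<m$ and $\kappa=\sqrt{m^2-a^2}$. Let $W^a$ be the principal value operator on $L^2(\sigma)^2$ with kernel
$i(1+\kappa|x-y|)\,k_\kappa(x-y)\,\bs(x-y)/|x-y|^2$, and set
$$C^a=\begin{pmatrix}(a+m)K_\kappa&W^a\\W^a&(a-m)K_\kappa\end{pmatrix}.$$
We use the following facts from \cite{AMV2}, see also \cite[Sections 2--4]{AMV3}.

\begin{lemma}\label{l:C}
The operator $C^a$ is bounded and self-adjoint, and $(C^a(\alpha\cdot N))^2=-1/4$. For $\lambda\neq0,\pm2$, one has $\ker(H+V_\lambda-a)\neq0$ if and only if $-1/\lambda$ is an eigenvalue of $C^a$.
\end{lemma}

\subsection{Confining shell potentials}
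If $\partial\Omega$ is smooth, $\HH_\tau$ is self-adjoint in $L^2(\Omega)^4$, and its spectrum is discrete and disjoint from $[-m,m]$, see \cite{AMSV}. For $z>m$ and $u\in W^{1,2}(\Omega)^2$, we set
$$q_z(u)=\frac1{z+m}\int_\Omega|\DD u|^2\,dx+e^\tau\|u\|_\sigma^2-(z-m)\int_\Omega|u|^2\,dx,$$
and we write $q_z(\cdot,\cdot)$ for the sesquilinear form. If $u\neq0$, then $q_z(u)$ is strictly decreasing in $z$.

The equation $(\HH_\tau-z)(u,v)=(f,0)$ reads $-i\DD v+(m-z)u=f$ and $(z+m)v=-i\DD u$. Integrating the first equation by parts against $\varphi\in W^{1,2}(\Omega)^2$ gives
\begin{equation}\label{e:weak}
\int_\Omega f\cdot\overline\varphi\,dx=\int_\Omega v\cdot\overline{(-i\DD\varphi)}\,dx+e^\tau\langle u,\varphi\rangle_\sigma-(z-m)\int_\Omega u\cdot\overline\varphi\,dx.
\end{equation}
For $z>m$, the right hand side equals $q_z(u,\varphi)$.

\section{Birman--Schwinger principle and quadratic forms}\label{s:BS}

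We first relate the electrostatic couplings to $K_\kappa$. A bound of this kind at $a=\pm m$ is \cite[Theorem 4.3]{AMV3}. Set
$$T^a=C^a+(\alpha\cdot N)C^a(\alpha\cdot N).$$

\begin{proposition}\label{p:T}
Let $\partial\Omega$ be smooth, $|a|<m$, $\kappa=\sqrt{m^2-a^2}$ and $t_a=\frac12\|T^a\|_\sigma$.
\begin{itemize}
\item[$(i)$] $\mathcal A(a)\subset[\Lambda(-t_a),\Lambda(t_a)]$, and both endpoints belong to $\mathcal A(a)$ if $t_a>0$.
\item[$(ii)$] $t_a\geq|a|\,\|K_\kappa\|_\sigma$.
\item[$(iii)$] $t_a\leq mR$ if $\Omega$ is a ball of radius $R$.
\end{itemize}
\end{proposition}

\begin{proof}
With $\widetilde K=\bs(N)K_\kappa\bs(N)$ and $\widetilde W=W^a+\bs(N)W^a\bs(N)$, we have
\begin{equation}\label{e:T}
T^a=\begin{pmatrix}(a+m)K_\kappa+(a-m)\widetilde K&\widetilde W\\ \widetilde W&(a-m)K_\kappa+(a+m)\widetilde K\end{pmatrix}.
\end{equation}
The kernel of $\widetilde W$ is a scalar $O(|x-y|^{-3})$ times
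\begin{equation}\label{e:KS}
\bs(x-y)+\bs(N(x))\,\bs(x-y)\,\bs(N(y)).
\end{equation}
This matrix is $O(|x-y|^2)$, because $N(x)-N(y)=O(|x-y|)$ and $N(x)\cdot(x-y)=O(|x-y|^2)$. Hence $T^a$ is compact and self-adjoint.

By Lemma \ref{l:C}, $(\alpha\cdot N)C^a(\alpha\cdot N)=-\frac14(C^a)^{-1}$. If $C^ag=-g/\lambda$, it follows that
$$T^ag=\Big(\frac\lambda4-\frac1\lambda\Big)g\quad\text{and}\quad C^a(\alpha\cdot N)g=\frac\lambda4(\alpha\cdot N)g.$$
The first identity gives $|\lambda/4-1/\lambda|\leq2t_a$, which is the inclusion in $(i)$. If $t_a>0$, one of the numbers $\pm2t_a$ is an eigenvalue of $T^a$. Its eigenspace is finite-dimensional and invariant under $C^a$, so it contains an eigenvector of $C^a$. This gives one endpoint. The second identity shows that $-4/\lambda$ is admissible together with $\lambda$, which gives the other one because $\Lambda(t)\Lambda(-t)=4$.

For $(ii)$, let $f>0$ be the normalized top eigenfunction of $K_\kappa$, and let $h=(f,0)\in L^2(\sigma)^2$. The matrices $\bs(N)$ are unitary and $k_\kappa>0$, so
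$|\langle\widetilde Kh,h\rangle_\sigma|\leq\langle K_\kappa f,f\rangle_\sigma=\|K_\kappa\|_\sigma$. Therefore \eqref{e:T} gives
$$\langle T^a(0,h),(0,h)\rangle_\sigma\leq2a\|K_\kappa\|_\sigma\leq\langle T^a(h,0),(h,0)\rangle_\sigma,$$
and $(ii)$ follows for both signs of $a$.

Finally, on a sphere centered at the origin $N(x)=x/R$, and \eqref{e:KS} vanishes. Then \eqref{e:T} and \eqref{e:sphere} give $\|T^a\|_\sigma\leq2mF_\kappa(R)\leq2mR$.
\end{proof}

For the confining shells we need one half of a min-max principle of the type found in \cite{DES,ABLO}. We include a direct proof.

\begin{lemma}\label{l:minmax}
If $m<z\leq E_\tau(\Omega)$, then $q_z\geq0$ on $W^{1,2}(\Omega)^2$.
\end{lemma}

\begin{proof}
By continuity we may assume that $z<E_\tau(\Omega)$. All scalar products in this proof are those of $L^2(\Omega)$. For $m\leq s\leq z$, let $G_sf$ be the upper component of $(\HH_\tau-s)^{-1}(f,0)$. The operator $G_s$ is bounded and self-adjoint. It is nondecreasing in $s$, because the derivative of the resolvent is its square. Taking $\varphi=u$ in \eqref{e:weak} at the energy $m$ gives
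$\langle f,G_mf\rangle=2m\|v\|^2+e^\tau\|u\|_\sigma^2\geq0$. Hence $G_z\geq0$.

Set $c=z-m$ and $Q(\cdot,\cdot)=q_z(\cdot,\cdot)+c\langle\cdot,\cdot\rangle$, which is a nonnegative form. Given $\varphi\in W^{1,2}(\Omega)^2$, let $f=(1+cG_z)^{-1}\varphi$ and $u=G_zf$. By \eqref{e:weak},
$Q(u,\cdot)=\langle f+cu,\cdot\rangle=\langle\varphi,\cdot\rangle$. In particular,
$$Q(u,u)=\langle\varphi,G_z(1+cG_z)^{-1}\varphi\rangle\leq\|\varphi\|^2/c.$$
The Cauchy--Schwarz inequality now gives
$\|\varphi\|^4=|Q(u,\varphi)|^2\leq c^{-1}\|\varphi\|^2Q(\varphi,\varphi)$, that is, $q_z(\varphi)\geq0$.
\end{proof}

\section{Zero modes of a twisted Dirac operator}\label{s:zero}

In this section $U$ denotes a function whose values are complex $2\times2$ matrices, and $\langle U,U'\rangle=\operatorname{tr}(UU'^*)$. Note that $|U\bs(y)|=|y||U|$ for $y\in\R^3$. Given a Lipschitz vector field $Y$, define the real vector field $X$ and the symmetric linear map $S_Y$ by
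$$X_j=\langle\sigma_jU\bs(Y),U\rangle,\qquad S_YU=\sum_j\sigma_jU\bs(\partial_jY).$$
The product rule gives
\begin{equation}\label{e:div}
\dv X=2\real\langle\DD U,U\bs(Y)\rangle+\langle S_YU,U\rangle.
\end{equation}
Suppose that $\nabla Y$ is symmetric and nonnegative at some point, with eigenvalues $\mu_j$ and orthonormal eigenvectors $e_j$. Then $S_YU=\sum_j\mu_j\bs(e_j)U\bs(e_j)$ there, and so
\begin{equation}\label{e:S}
|\langle S_YU,U\rangle|\leq(\dv Y)\,|U|^2.
\end{equation}
This applies to $Y=y(|x|)\hat x$ whenever $y\geq0$ is nondecreasing.

\begin{lemma}\label{l:index}
Let $M>0$, and let $Y$ be a bounded measurable vector field in $\R^3$ such that $Y(x)-M\hat x\to0$ as $|x|\to\infty$. Then $\DD U+U\bs(Y)=0$ has a nonzero solution in $W^{1,2}(\R^3)$.
\end{lemma}

\begin{proof}
Let $\psi=M\sqrt{1+|x|^2}$, $Y_0=\nabla\psi$ and $L_\pm U=\pm\DD U+U\bs(Y_0)$. With domain $W^{1,2}(\R^3)$, these two operators are adjoint to each other in $L^2$. By \eqref{e:div} and \eqref{e:S},
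$$\|L_\pm U\|_{L^2}^2\geq\int\big(|\nabla U|^2+(|Y_0|^2-\dv Y_0)|U|^2\big)\,dx=\int e^{-2\psi}|\nabla(e^\psi U)|^2\,dx.$$
Since $|Y_0|^2-\dv Y_0\to M^2$ at infinity, we get $\|U\|_{W^{1,2}}\leq C\|L_+U\|_{L^2}+C\|U\|_{L^2(B')}$ for some ball $B'$. Thus $L_+:W^{1,2}\to L^2$ has closed range and finite-dimensional kernel.

If $L_-U=0$, the display shows that $U=e^{-\psi}A$ with $A$ a constant matrix. The equation then says that $A$ anticommutes with the three Pauli matrices, so $A=0$. Hence $L_+$ is onto. As $L_+(e^{-\psi}I_2)=0$, it is a Fredholm operator of positive index. The map $U\mapsto U\bs(Y-Y_0)$ is compact from $W^{1,2}$ to $L^2$, so adding it does not change the index.
\end{proof}

\begin{proposition}\label{p:zero}
Let $\Omega$ be a bounded smooth domain which contains $B(0,R)$. Let $Y=y(|x|)\hat x$, where $y$ is Lipschitz and nondecreasing, $y(0)=0$, and $y$ equals a constant $\theta$ on $[R,\infty)$. Then there exists $0\neq U\in W^{1,2}(\Omega)$ such that
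\begin{equation}\label{e:bvp}
\DD U+U\bs(Y)=0\ \text{ in }\Omega,\qquad\bs(N)U\bs(\hat x)=U\ \text{ on }\partial\Omega.
\end{equation}
This function satisfies
\begin{equation}\label{e:test}
\int_\Omega|\DD U|^2\,dx+\theta\|U\|_\sigma^2\leq\int_\Omega\big(\dv Y-|Y|^2\big)|U|^2\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Set $\Omega_-=\R^3\setminus\overline\Omega$. On $\partial\Omega$, the map $JU=\bs(N)U\bs(\hat x)$ is a self-adjoint involution, so $\langle JU,U\rangle=|U|^2-\frac12|U-JU|^2$. For large $M$, let $Y_M=Y$ in $\Omega$ and $Y_M=M\hat x$ in $\Omega_-$, and let $U=U_M$ be given by Lemma \ref{l:index} for this field. The constants below do not depend on $M$.

We expand $\int|\DD U+U\bs(Y_M)|^2\,dx=0$, and we use \eqref{e:div} and \eqref{e:S} separately in $\Omega$ and in $\Omega_-$. Since $\dv Y_M\leq2M/R$ in $\Omega_-$, we obtain
\begin{equation}\label{e:apriori}
\begin{split}
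\int_{\R^3}|\nabla U|^2\,dx+\Big(M^2-\frac{2M}R\Big)\int_{\Omega_-}|U|^2\,dx&+\frac{M-\theta}2\|U-JU\|_\sigma^2\\
&\leq M\|U\|_\sigma^2+C\int_\Omega|U|^2\,dx.
\end{split}
\end{equation}
In particular $U$ does not vanish identically in $\Omega$, and we normalize it by $\|U\|_{L^2(\Omega)}=1$.

Let $Z$ be a smooth vector field with compact support such that $|Z|\leq1$ and $Z=N$ on $\partial\Omega$. Set $C_1=\|\dv Z\|_\infty$ and $M'=M-C_1-2/R$. Then
\begin{equation*}
\begin{split}
M'\|U\|_\sigma^2&=-M'\int_{\Omega_-}\dv(|U|^2Z)\,dx\\
&\leq\int_{\Omega_-}\big(|\nabla U|^2+M'(M'+C_1)|U|^2\big)\,dx,
\end{split}
\end{equation*}
and $M'(M'+C_1)\leq M^2-2M/R$. Inserting this in \eqref{e:apriori} gives
$$\int_\Omega|\nabla U|^2\,dx+\frac{M-\theta}2\|U-JU\|_\sigma^2\leq C\|U\|_\sigma^2+C\leq\frac12\int_\Omega|\nabla U|^2\,dx+C,$$
where the last step is the trace inequality in $\Omega$. Hence $U_M$ is bounded in $W^{1,2}(\Omega)$, and $\|U_M-JU_M\|_\sigma\to0$ as $M\to\infty$. A weak limit along a subsequence has norm $1$ in $L^2(\Omega)$ and solves \eqref{e:bvp}.

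For this limit, $|\DD U|=|Y||U|$ in $\Omega$ and $X\cdot N=\theta|U|^2$ on $\partial\Omega$. Integrating \eqref{e:div} over $\Omega$ we get
$$\theta\|U\|_\sigma^2=\int_\Omega\big(\langle S_YU,U\rangle-2|Y|^2|U|^2\big)\,dx,$$
and \eqref{e:test} follows from \eqref{e:S}.
\end{proof}

\section{Quadratic forms along geodesics}\label{s:geo}

The next lemma is a second variation computation in the spirit of \cite{FC,ShY}.

\begin{lemma}\label{l:geo}
Let $v\in C^\infty(\R^3)$ be real and let $L>0$. There exists a smooth curve $\gamma:[0,\ell]\to\R^3$ with $|\gamma'|=1$, $\gamma(0)=0$ and $|\gamma(\ell)|=L$, such that
$$\int_0^\ell\big(\Delta v-|\nabla v|^2\big)(\gamma(s))\,\phi(s)^2\,ds\leq\int_0^\ell\phi'(s)^2\,ds$$
for every real Lipschitz function $\phi$ with $\phi(0)=\phi(\ell)=0$.
\end{lemma}

\begin{proof}
Let $\gamma$ minimize $\int_\gamma e^{-2v}\,ds$ among the curves in $\overline{B(0,L)}$ which join the origin to the boundary. It is a smooth geodesic of the metric $e^{-4v}dx^2$, and it meets the boundary only at its endpoint. We parametrize it by Euclidean arclength. Let $n_1,n_2$ be an orthonormal frame which is parallel in the normal bundle of $\gamma$, so that $n_j'=-c_j\gamma'$ with $c_j=\gamma''\cdot n_j$. We write $v_j=\nabla v\cdot n_j$ and $v_{jj}=\nabla^2v(n_j,n_j)$, and $v',v''$ for the derivatives of $v\circ\gamma$.

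For $h\in C_c^\infty(0,\ell)$, the weighted length element of $\gamma+\epsilon hn_j$ is
$$e^{-2v}\Big(1-2\epsilon hv_j+\epsilon^2h^2(2v_j^2-v_{jj})\Big)\Big(1-\epsilon hc_j+\frac{\epsilon^2}2h'^2\Big)+O(\epsilon^3).$$
The first variation vanishes, so $c_j=-2v_j$. The second one gives
$$\int_0^\ell e^{-2v}\Big(\frac12h'^2-(v_{jj}+2v_j^2)h^2\Big)\,ds\geq0.$$
We add these inequalities for $j=1,2$. Since $v''=\nabla^2v(\gamma',\gamma')-2v_1^2-2v_2^2$, the result is
$$\int_0^\ell e^{-2v}\big(h'^2+(v''-\Delta v)h^2\big)\,ds\geq0.$$
Now put $h=e^v\phi$. The integrand becomes $\phi'^2+(v'\phi^2)'+(v'^2-\Delta v)\phi^2$, and $v'^2\leq|\nabla v|^2$. This proves the lemma for $\phi\in C_c^\infty(0,\ell)$, and the general case follows by density.
\end{proof}

The following theorem is the heart of Theorem \ref{t:delta}. It concerns a shell whose strength at each point is the one that the sphere through that point needs in order to reach the energy $-\kappa^2$.

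\begin{theorem}\label{t:weight}
Let $\Omega$ be a bounded open set with Lipschitz boundary which contains the origin, and let $\kappa\geq0$. If $p(x)=1/F_\kappa(|x|)$ for $x\in\partial\Omega$, then
$$\|\sqrt p\,K_\kappa\sqrt p\,\|_\sigma\geq1.$$
\end{theorem}

\begin{proof}
By continuity in $\kappa$ we may assume that $\kappa>0$. Denote the norm by $1/t$. Let $f>0$ be a corresponding eigenfunction, and set $u=k_\kappa*(\sqrt pf\sigma)$. On $\partial\Omega$ we have $f=t\sqrt p\,u$, so $(-\Delta+\kappa^2)u=tpu\sigma$. Testing this equation with $\varphi/u$, where $\varphi\in C_c^\infty(\R^3)$, shows that $v=-\log u$ satisfies
$$\Delta v=|\nabla v|^2-\kappa^2+tp\sigma$$
in the sense of distributions. We have to prove that $t\leq1$.

Let $\rho$ be a smooth function with integral $1$ which is positive in the open unit ball and zero outside it. A subscript $\epsilon$ will denote convolution with $\epsilon^{-3}\rho(\cdot/\epsilon)$. By Jensen's inequality,
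\begin{equation}\label{e:moll}
\Delta v_\epsilon-|\nabla v_\epsilon|^2\geq-\kappa^2+t\,(p\sigma)_\epsilon.
\end{equation}

Let $\chi$ be the characteristic function of $\Omega$, and fix $0<\delta<1/2$. We claim that there exists $c=c(\delta)>0$ such that
\begin{equation}\label{e:layer}
\sigma_\epsilon\geq|\nabla\chi_\epsilon|\ \text{ everywhere},\qquad
\sigma_\epsilon\geq c/\epsilon\ \text{ on }\{\delta\leq\chi_\epsilon\leq1-\delta\}.
\end{equation}
The first bound holds because $\nabla\chi=-N\sigma$. For the second one, choose $b<1$ with $\int_{|x|>b}\rho\,dx\leq\delta/2$. If $\delta\leq\chi_\epsilon(x)\leq1-\delta$, then both $\Omega$ and its complement occupy a volume at least $\delta\epsilon^3/(2\|\rho\|_\infty)$ of $B(x,b\epsilon)$. The relative isoperimetric inequality gives $\sigma(B(x,b\epsilon))\geq c'\epsilon^2$. Since $\rho$ is bounded below on $B(0,b)$, the claim follows.

For small $\epsilon$, let $\gamma$ be the curve given by Lemma \ref{l:geo} for $v_\epsilon$ and $L=1/\epsilon$. Along $\gamma$, the function $\chi_\epsilon$ goes from $1$ to $0$. Let $s_0$ be the last time at which it equals $1-\delta$, let $s_*$ be the first later time at which it equals $\delta$, and set $s_1=\min\{s_*,s_0+\epsilon/c\}$. Then
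$$\int_{s_0}^{s_1}\sigma_\epsilon(\gamma(s))\,ds\geq1-2\delta.$$
This follows from the first bound in \eqref{e:layer} if $s_1=s_*$, and from the second one otherwise. As $|\gamma(s)|\leq s$ and $F_\kappa$ is increasing, we deduce that
\begin{equation}\label{e:mass}
\int_{s_0}^{s_1}(p\sigma)_\epsilon(\gamma(s))\,ds\geq\frac{1-2\delta}{F_\kappa(s_1+\epsilon)}.
\end{equation}
The points $\gamma(s_0)$ and $\gamma(s_1)$ lie within distance $\epsilon$ of $\partial\Omega$. Hence $s_0\geq\dist(0,\partial\Omega)-\epsilon$, and $\ell-s_1\to\infty$ as $\epsilon\to0$.

We now use Lemma \ref{l:geo} with
$$\phi(s)=\begin{cases}\sinh\kappa s/\sinh\kappa s_0&\text{for }0\leq s\leq s_0,\\
1&\text{for }s_0\leq s\leq s_1,\\
\sinh\kappa(\ell-s)/\sinh\kappa(\ell-s_1)&\text{for }s_1\leq s\leq\ell.\end{cases}$$
Together with \eqref{e:moll} and \eqref{e:mass}, it gives
\begin{equation*}
\begin{split}
\frac{t(1-2\delta)}{F_\kappa(s_1+\epsilon)}&\leq\int_0^\ell(\phi'^2+\kappa^2\phi^2)\,ds\\
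&=\kappa\coth\kappa s_0+\kappa^2(s_1-s_0)+\kappa\coth\kappa(\ell-s_1).
\end{split}
\end{equation*}
Along a sequence $\epsilon\to0$, the times $s_0$ and $s_1$ have a common limit $s\in(0,\infty]$. By \eqref{e:F}, the right hand side tends to $1/F_\kappa(s)$, where $F_\kappa(\infty)=1/(2\kappa)$. Therefore $t(1-2\delta)\leq1$, and we let $\delta\to0$.
\end{proof}

\section{The isoperimetric-type inequalities}\label{s:iso}

\subsection{Confining shells}

\begin{proof}[Proof of Theorem \ref{t:bag}]
Let $B=B(0,R)$. For $m<z<\sqrt{m^2+\pi^2/R^2}$, set $k=\sqrt{z^2-m^2}$ and
$$y(r)=\frac1r-k\cot kr=-\frac d{dr}\log\frac{\sin kr}r\qquad\text{for }0<r\leq R.$$
This function extends smoothly to $r=0$ with $y(0)=0$, and
\begin{equation}\label{e:ric}
y'>0,\qquad y'+2y/r-y^2=k^2.
\end{equation}
As $z$ runs through its interval, $y(R)$ goes from $0$ to $\infty$, and $y(R)=O(k^2)$ as $z\to m$. So we can fix $z$ such that $y(R)=\theta$, where $\theta=(z+m)e^\tau$. Then
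\begin{equation}\label{e:qz}
(z+m)\,q_z(u)=\int_\Omega|\DD u|^2\,dx+\theta\|u\|_\sigma^2-k^2\int_\Omega|u|^2\,dx.
\end{equation}

We first check that $E_\tau(B)\geq z$, which also follows from the description of the spectrum of the ball in \cite{AMSV}. In polar coordinates $\DD=\bs(\hat x)(\partial_r-\mathcal L/r)$, where the spin-orbit operator $\mathcal L$ has an orthonormal basis of eigenfunctions on the unit sphere, with integer eigenvalues $j$. Hence $q_z\geq0$ on $B$ if, for all integers $j$ and all smooth $f$,
\begin{equation}\label{e:1d}
\int_0^R|f'-jf/r|^2r^2\,dr+\theta R^2|f(R)|^2\geq k^2\int_0^R|f|^2r^2\,dr.
\end{equation}
For $j\geq0$, this follows by expanding $\int_0^R|f'-jf/r+yf|^2r^2\,dr\geq0$ and using \eqref{e:ric}. For $j<0$, the first integral in \eqref{e:1d} equals
$$\int_0^R\big(|f'|^2r^2+j(j+1)|f|^2\big)\,dr-jR|f(R)|^2,$$
which is at least its value for $j=0$. So $q_z\geq0$ on $B$. If $z'\in(m,z)$ were an eigenvalue of the ball, the upper component $u\neq0$ of an eigenfunction would satisfy $0=q_{z'}(u)>q_z(u)$ by \eqref{e:weak}, which is impossible.

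Now let $\Omega\supset B$. We extend $y$ by the constant $\theta$ to $r>R$, and we set $Y=y(|x|)\hat x$. By \eqref{e:ric}, $\dv Y-|Y|^2=k^2$ in $B$, while outside $B$
$$\dv Y-|Y|^2=2\theta/|x|-\theta^2\leq k^2-y'(R^-).$$
Let $u_1,u_2$ be the columns of the function $U$ given by Proposition \ref{p:zero}. From \eqref{e:test} and \eqref{e:qz},
\begin{equation}\label{e:final}
q_z(u_1)+q_z(u_2)\leq-\frac{y'(R^-)}{z+m}\int_{\Omega\setminus B}|U|^2\,dx.
\end{equation}
Thus $q_{z'}(u_1)+q_{z'}(u_2)<0$ for every $z'>z$, and Lemma \ref{l:minmax} gives $E_\tau(\Omega)\leq z$. Taking $\Omega=B$ we see that $z=E_\tau(B)$, so the inequality is proved.

Assume that $E_\tau(\Omega)=z$. Then $q_z\geq0$ by Lemma \ref{l:minmax}. By \eqref{e:final}, $U$ vanishes in $\Omega\setminus B$, and $u_1,u_2$ minimize $q_z$. Hence $-\Delta U=k^2U$, and $U$ is real analytic in $\Omega$. As $\Omega$ is connected and $U\neq0$, the open set $\Omega\setminus\overline B$ is empty. This means that $\Omega=B$.
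\end{proof}

\subsection{The single layer operator and the inradius}

\begin{corollary}\label{c:K}
Let $\Omega$ be a bounded open set with Lipschitz boundary which contains an open ball $B$ of radius $R$. Then $\|K_\kappa\|_\sigma\geq F_\kappa(R)$ for each $\kappa\geq0$, with equality if and only if $\Omega=B$.
\end{corollary}

\begin{proof}
Let $B=B(0,R)$, let $p$ be as in Theorem \ref{t:weight}, and let $f>0$ be the normalized top eigenfunction of $\sqrt p\,K_\kappa\sqrt p$. Since $|x|\geq R$ on $\partial\Omega$,
$$1\leq\langle K_\kappa\sqrt pf,\sqrt pf\rangle_\sigma\leq\|K_\kappa\|_\sigma\int\frac{f(x)^2}{F_\kappa(|x|)}\,d\sigma(x)\leq\frac{\|K_\kappa\|_\sigma}{F_\kappa(R)}.$$
The function $F_\kappa$ is strictly increasing, so the last inequality is strict unless $\partial\Omega\subset\partial B$. In that case $\Omega=B$, because $\Omega$ is bounded. The converse is \eqref{e:sphere}.
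\end{proof}

\begin{proof}[Proof of Theorem \ref{t:delta}]
If $\eta R<1$, then $e_\eta(\partial B)=0$ and there is nothing to prove. Otherwise, let $\kappa\geq0$ solve $\eta F_\kappa(R)=1$. Since $F_\kappa(R)$ is strictly decreasing in $\kappa$, \eqref{e:BS} and \eqref{e:sphere} give $e_\eta(\partial B)=-\kappa^2$. If $\Omega\neq B$, then $\eta\|K_\kappa\|_\sigma>1$ by Corollary \ref{c:K}, and $e_\eta(\partial\Omega)<-\kappa^2$ by \eqref{e:BS}.
\end{proof}

\begin{remark}\label{r:2d}
For a circle of radius $R$ in the plane, the norm of the single layer operator is given by modified Bessel functions:
$$R\,\mathrm I_0(\kappa R)\,\mathrm K_0(\kappa R)=\frac1{2\kappa}\Big(1+\frac1{8\kappa^2R^2}+O(R^{-4})\Big).$$
It tends to its limit from above. So a much larger circle can bind less than a circle that it encloses, and Theorem \ref{t:delta} has no planar analogue.
\end{remark}

\subsection{The relation with the volume and the area}
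The second inequality in the next lemma, with its case of equality, is a particular case of the theorem of Banchoff and Pohl \cite{BP}. We give the proof in the form of a calibration, as in \cite{He}.

\begin{lemma}\label{l:BP}
If $\Omega$ is a bounded domain with smooth boundary, then
$$\|K_0\|_\sigma\geq\frac{\langle K_01,1\rangle_\sigma}{\Area(\partial\Omega)}\geq\frac{3\Vol(\Omega)}{\Area(\partial\Omega)},$$
and the two ends are equal if and only if $\Omega$ is a ball.
\end{lemma}

\begin{proof}
For $y\in\partial\Omega$ and $x\neq y$, set $\omega=(x-y)/|x-y|$ and
$$Z_y(x)=\frac{N(y)-2(N(y)\cdot\omega)\,\omega}{4\pi|x-y|}.$$
Then $|Z_y(x)|=k_0(x-y)$ and $\dv Z_y(x)=3N(y)\cdot(y-x)/(4\pi|x-y|^3)$. By the divergence theorem in $x$ and Gauss' formula in $y$,
\begin{equation*}
\begin{split}
\langle K_01,1\rangle_\sigma&\geq\iint Z_y(x)\cdot N(x)\,d\sigma(x)\,d\sigma(y)\\
&=3\int_\Omega\int\frac{N(y)\cdot(y-x)}{4\pi|x-y|^3}\,d\sigma(y)\,dx=3\Vol(\Omega).
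\end{split}
\end{equation*}
In the case of equality, $N(x)-N(y)=c(x,y)(x-y)$ for all $x\neq y$ in $\partial\Omega$, with $c(x,y)$ real. Adding these relations around a nondegenerate triangle shows that $c$ takes the same value on its three sides, so $c$ is constant. It is not zero, because $N$ is not constant. Hence $N(x)=c(x-x_0)$ for some $x_0$, and $\partial\Omega$ is a sphere. The converse follows from \eqref{e:sphere}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:elec}]
Part $(ii)$ follows from Proposition \ref{p:T}$(i)$, $(ii)$ and Corollary \ref{c:K}.

For part $(i)$, set $t=\sup_{|a|<m}t_a$. Letting $a\to m$ in Proposition \ref{p:T}$(ii)$, and using Corollary \ref{c:K} and Lemma \ref{l:BP}, we get
$$t\geq m\|K_0\|_\sigma\geq mR,$$
where the last inequality is strict unless $\Omega$ is a ball. For a ball, $t=mR$ by Proposition \ref{p:T}$(iii)$. Finally, Proposition \ref{p:T}$(i)$ gives $\lambda_u(\partial\Omega)=\Lambda(t)$ and $\lambda_l(\partial\Omega)=\Lambda(-t)$.
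\end{proof}

\begin{remark}
It is shown in \cite[Section 5.2]{AMV3} that $\|K_0\|_\sigma\geq\Area(\partial\Omega)/\Capa(\Omega)$. So the proof above also removes the restriction on the mass from the main theorem of that paper. Neither bound contains the other. The quotient $\Area/\Capa$ is the better one for long cylinders. For a ball with a long and very thin spike it is as small as we like, while $R$ does not decrease.
\end{remark}

\begin{remark}\label{r:fixed}
Let $0<a<m$ and let $\Omega$ be a ball of radius $R$. Schur's test gives $\|K_\kappa-\widetilde K\|_\sigma\leq1/(2\kappa^2R)$. By \eqref{e:T}, $t_a\to a/(2\kappa)$ as $R\to\infty$, so Theorem \ref{t:elec}$(ii)$ is sharp in this limit. On the other hand, testing \eqref{e:T} with a constant upper spinor gives
$$2t_a\geq2aF_\kappa(R)+\frac{m-a}{4R^2}\int_0^{2R}r^2e^{-\kappa r}\,dr,$$
which exceeds $a/\kappa$ for large $R$. Thus, at a fixed energy inside the gap, a much larger sphere has a narrower range of electrostatic couplings than a large sphere that it encloses.
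\end{remark}

\begin{remark}
At the critical coupling $\eta R=1$, Lemma \ref{l:BP} shows that Theorem \ref{t:delta} also holds when $B$ is a ball of radius $R=3\Vol(\Omega)/\Area(\partial\Omega)$, for smooth domains and with equality only for balls. We do not know whether this remains true for $\eta R>1$.
\end{remark}

\end{document}
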